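# RECURRENCE OF EDGE-REINFORCED RANDOM WALK BY REVERSAL OF LOOPS

Claude

*Autonomous unpublished manuscript*

We give a short elementary proof of the theorem of Merkl and Rolles that linearly edge-reinforced random walk is recurrent on $\mathbb Z^2$ with each edge replaced by sufficiently many edges in series. The proof uses a change of measure along one self-avoiding path, reversal of loops, and Jensen's inequality. It does not represent the walk as a mixture of Markov chains. It also covers a larger range of parameters and improves the polynomial bounds on hitting probabilities to exponential ones.

**1. Introduction.** Diaconis asked whether linearly edge-reinforced random walk on $\mathbb Z^d$ is recurrent; see Pemantle [9]. The first answer for a two-dimensional graph came from Merkl and Rolles [8]. They replaced each edge of $\mathbb Z^2$ by $r\ge130$ edges in series and proved recurrence for initial weights $a<(r-129)/256$. In this article, we derive their two main theorems directly from the transition rule of the walk.

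*Comparison with previous work.* The proof in [8] writes the walk on a finite torus as a random walk in a random environment. It then applies an entropy estimate to the explicit density of that environment, due to Coppersmith and Diaconis [3].

Recurrence is now known much more generally. Sabot and Zeng [15] proved it on $\mathbb Z^2$ for all $a$; see also Sabot [13] and Kozma and Peled [6]. Poudevigne [10] proved it whenever the walk without reinforcement is recurrent, which includes the graphs of [8]. Disertori, Merkl and Rolles [4] obtained a form of positive recurrence on sufficiently subdivided graphs. For small $a$, there are the proof of Sabot and Tarrès [14] and the short proof of Collevecchio and Zeng [2]. All these works use the vertex-reinforced jump process and the explicit law of its environment.

The closest argument to ours is that of Angel, Crawford and Kozma [1]; see also [5]. We take from them the idea of summing over the possible paths of first entrances. They avoid the explicit density, but they estimate ratios of weights in the random environment and assume that $a$ is small. Here we bound the probability of a given path of first entrances without any environment. The bound decays exponentially in the length of the path for every $a$, as is needed when both $a$ and $r$ are large.

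*Definition of the model.* Let $G=(V,E)$ be an infinite, connected, locally finite simple graph with a distinguished vertex $\mathbf 0$, and let $a>0$. The edge-reinforced random walk $(X_t)_{t\in\mathbb N_0}$ starts at $X_0=\mathbf 0$. Its law $P$ is given by

$$P[X_{t+1}=v\mid X_0,\dots,X_t]=\frac{w_t(\{X_t,v\})}{\sum_{e\ni X_t}w_t(e)}\tag{1.1}$$

for neighbors $v$ of $X_t$. Here $w_t(e)$ is $a$ plus the number of crossings of $e$, in either direction, up to time $t$. We call the walk *recurrent* if it almost surely visits every vertex infinitely often.

For $r\in\mathbb N$, let $G_r$ be the nearest-neighbor graph on

$$V_r=\{(x_1,x_2)\in\mathbb Z^2: x_1\in r\mathbb Z\text{ or }x_2\in r\mathbb Z\},$$

with $\mathbf 0=(0,0)$. Put $L_r=r\mathbb Z^2$ and $\mathcal V_l=\{v\in V_r:|v|_\infty=rl\}$. We write $\tau_A=\inf\{t\ge1:X_t\in A\}$ and $\tau_v=\tau_{\{v\}}$.

*Main results.* Define

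$$\rho(a):=\prod_{q=0}^\infty\left(1-\frac1{(2a+4q+1)^2}\right)\in(0,1).\tag{1.2}$$

Using $1-x\le e^{-x}$ and comparing the resulting sum with an integral, we get

$$\rho(a)\le\exp\left(-\int_0^\infty\frac{dx}{(2a+4x+1)^2}\right)=\exp\left(-\frac1{8a+4}\right).\tag{1.3}$$

THEOREM 1.1 (Recurrence). *The edge-reinforced random walk on $G_r$ is recurrent if $r\ge9a+5$. In particular, it is recurrent for all $r\ge130$ and $a\in(0,(r-129)/256)$.*

THEOREM 1.2 (Hitting probabilities). *Let $r\ge130$ and $a\in(0,(r-129)/256)$. For all $l\in\mathbb N$, the walk on $G_r$ satisfies*

$$P[\tau_{\mathcal V_l}<\tau_{\mathbf 0}]\le e^{-30l}.\tag{1.4}$$

*In particular, the following hold with $\xi=29$:*

(a) *$P[\tau_\ell<\tau_{\mathbf 0}]\le(r/|\ell|_\infty)^{1+\xi}$ for all $\ell\in L_r\setminus\{\mathbf 0\}$.*

(b) *$P[\tau_{\mathcal V_l}<\tau_{\mathbf 0}]\le8l^{-\xi}$ for all $l\in\mathbb N$.*

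These contain Theorems 1.1 and 1.2 of [8]. Both follow from a statement about general graphs. Let $c_n$ be the number of self-avoiding paths of length $n$ starting at $\mathbf 0$. Let $B_{n,m}$ be the event that the walk reaches graph distance $n$ from $\mathbf 0$ after at most $m$ returns to $\mathbf 0$.

THEOREM 1.3 (General graphs). *For all $G$, $a>0$, $n\in\mathbb N$ and $m\in\mathbb N_0$,*

$$P[B_{n,m}]\le2^m\,c_n\,\rho(a)^{n-1}.\tag{1.5}$$

*If $\liminf_{n\to\infty}c_n\rho(a)^n=0$, then the walk is recurrent.*

*Notation.* For a finite path $\pi$ starting at $\mathbf 0$, let $A_\pi$ be the event that the trajectory begins with $\pi$. A *loop* at $v$ is a finite path from $v$ to $v$. It may have length zero, and it may visit $v$ in between.

**2. Main lemma and structure of the paper.** Fix a self-avoiding path $\gamma=(\gamma_0,\dots,\gamma_n)$ with $\gamma_0=\mathbf 0$ and $n\ge1$, and write $e_i=\{\gamma_{i-1},\gamma_i\}$. Consider the paths that enter each $\gamma_i$, $i\geq 1$, for the first time from $\gamma_{i-1}$, and that stop on reaching $\gamma_n$. These are exactly the concatenations

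$$\pi=\omega_0\,e_1\,\omega_1\,e_2\cdots\omega_{n-1}\,e_n,\tag{2.1}$$

where $\omega_j$ is a loop at $\gamma_j$ that avoids $\gamma_{j+1},\dots,\gamma_n$. The decomposition is unique, because the displayed step $e_i$ is the first entrance to $\gamma_i$. Let $\Pi_{\gamma,m}$ be the set of paths (2.1) that return to $\mathbf 0$ at most $m$ times.

LEMMA 2.1 (Main lemma). *For all $m\in\mathbb N_0$,*

$$\sum_{\pi\in\Pi_{\gamma,m}}P[A_\pi]\le2^m\rho(a)^{n-1}.\tag{2.2}$$

*Plan of the article.* We compare the walk with one that is pushed forward along $\gamma$. On a tree, the crossings of each $e_i$ alternate in direction, and the likelihood ratio is easy to bound. Section 3 shows that, on average, alternation is the worst case on every graph. Section 4 deduces the main lemma, and Section 5 proves the theorems.

*Results and ideas taken from elsewhere.* Apart from Jensen's inequality, the only result used without proof is Lévy's conditional Borel–Cantelli lemma ([16], Theorem 12.15). It states that if events $C_t$ are adapted to a filtration $(\mathcal F_t)$, then almost surely on $\{\sum_tP[C_{t+1}\mid\mathcal F_t]=\infty\}$ infinitely many $C_t$ occur. Its application in Section 5 is the same as in [8].

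Lemma 3.1 is the classical partial exchangeability of the walk [3, 11], and we include its proof. The decomposition (2.1) is Lawler's loop erasure [7] read backwards in time. Perturbing weights by a flow is an idea used by Sabot [12] for random walks in Dirichlet environments.

**3. Reversal of loops.**

LEMMA 3.1 (Invariance). *If $\pi'$ is obtained from a path $\pi$ starting at $\mathbf 0$ by running one loop contained in $\pi$ backwards, then $P[A_{\pi'}]=P[A_\pi]$.*

PROOF. Suppose that $\pi$ crosses each edge $e$ exactly $N_e$ times and leaves each vertex $v$ exactly $N_v$ times. A walker standing at $v$ after $k$ earlier departures from $v$ has entered $v$ exactly $k+1_{\{v\ne\mathbf 0\}}$ times. Multiplying the transition probabilities (1.1) therefore gives

$$P[A_\pi]=\frac{\prod_{e}\prod_{k=0}^{N_e-1}(a+k)}{\prod_{v}\prod_{k=0}^{N_v-1}\bigl(a\deg v+2k+1_{\{v\ne\mathbf 0\}}\bigr)}.\tag{3.1}$$

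Reversing a loop changes none of the numbers $N_e$ and $N_v$. □

In this section and the next, fix $\gamma$, $m$ and an integer $T\ge n$. Let $\Pi$ be the finite, nonempty set of paths in $\Pi_{\gamma,m}$ of length at most $T$. Define a probability measure $\mu$ on $\Pi$ by

$$\mu(\pi):=\frac{P[A_\pi]}{p},\qquad p:=\sum_{\pi\in\Pi}P[A_\pi].\tag{3.2}$$

Reversing a loop contained in one of the $\omega_j$ preserves the form (2.1), the length of the path and its number of returns to $\mathbf 0$. By Lemma 3.1, the result is a path in $\Pi$ with the same $\mu$-probability.

Number the crossings of $e_i$ by $\pi\in\Pi$ as $0,1,2,\dots$ in chronological order. Thus $e_i$ has weight $a+k$ just before crossing number $k$. Set

$$\sigma_{i,k}:=\begin{cases}+1,&\text{if crossing number }k\text{ goes from }\gamma_{i-1}\text{ to }\gamma_i,\\-1,&\text{if it goes from }\gamma_i\text{ to }\gamma_{i-1},\\0,&\text{if there is no such crossing.}\end{cases}$$

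Note that $\sigma_{i,0}=+1$.

LEMMA 3.2 (Key estimate). *Let $f:\mathbb N\to(0,\infty)$ be convex and decreasing to zero. For $1\le i\le n$,*

$$E_\mu\left[\sum_{k\ge1}\sigma_{i,k}f(k)\right]\ge\sum_{k\ge1}(-1)^kf(k).\tag{3.3}$$

PROOF. Write $e=e_i$ and $v=\gamma_i$. All crossings of $e$ with number $k\ge1$ lie in those loops $\omega_j$, $j\ge i$, that visit $v$. Cut each such loop at its visits to $v$. The pieces are excursions from $v$ to $v$ and, if $j>i$, an initial piece from $\gamma_j$ to $v$ and a final piece from $v$ to $\gamma_j$.

A crossing of $e$ with sign $-1$ leaves $v$, so it is the first step of its piece. A crossing with sign $+1$ enters $v$, so it is the last step of its piece. We split the sum in (3.3) according to three kinds of pieces.

(i) *Excursions that cross $e$ once.* Fix $k$, and consider the set of paths whose crossing number $k$ lies in such an excursion. Reversing that excursion is a $\mu$-preserving involution of this set. The crossing keeps its number and changes its sign. Hence these crossings contribute zero in expectation.

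(ii) *Initial and final pieces.* Fix $j>i$. Let $I$ be the event that $\omega_j$ has an initial piece that crosses $e$, and let $F$ be the corresponding event for the final piece. On $I\cup F$, let $k_-\le k_+$ be the numbers of the first and the last crossing of $e$ in $\omega_j$. The two pieces contribute

$$1_I\,f(k_-)-1_F\,f(k_+).$$

Reversing all of $\omega_j$ is a $\mu$-preserving involution of $\Pi$ that interchanges $I$ and $F$. It leaves $k_-$ and $k_+$ unchanged, since it preserves the numbers of crossings before and within $\omega_j$. The expected contribution is therefore $E_\mu[1_I(f(k_-)-f(k_+))]\ge0$.

(iii) *Excursions that cross $e$ twice.* Such an excursion contains two consecutive crossings $k$ and $k+1$, with signs $-1$ and $+1$. It contributes $f(k+1)-f(k)$. These pairs are disjoint, so the $q$th of them has $k\ge2q-1$. By convexity, it contributes at least $f(2q)-f(2q-1)$. Since these lower bounds are nonpositive, the total contribution is, for every path, at least

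$$\sum_{q\ge1}\bigl(f(2q)-f(2q-1)\bigr)=\sum_{k\ge1}(-1)^kf(k).$$

Adding the three contributions gives (3.3). □

**4. Proof of the main lemma.** Let $\tilde P$ be the law of the walk that follows rule (1.1), with one exception. If $X_t=\gamma_j$ for some $1\le j\le n-1$ and $e_j$ has already been crossed, then the next step is chosen using the weights

$$w_t(e_j)-\tfrac12\quad\text{for }e_j,\qquad\qquad w_t(e_{j+1})+\tfrac12\quad\text{for }e_{j+1}.\tag{4.1}$$

All other edges keep their weights, and $w_t$ is still $a$ plus the number of crossings. The weights in (4.1) are positive because $w_t(e_j)\ge a+1$. Their sum is unchanged, and hence so is the denominator in (1.1).

PROOF OF LEMMA 2.1. For $\pi\in\Pi$, set $Z(\pi):=\tilde P[A_\pi]/P[A_\pi]$. Every path in $\Pi$ ends at its first visit to $\gamma_n$, so the events $A_\pi$ are disjoint. Jensen's inequality gives

$$1\ge\sum_{\pi\in\Pi}\tilde P[A_\pi]=p\,E_\mu[Z]\ge p\,\exp\bigl(E_\mu[\log Z]\bigr).\tag{4.2}$$

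Along $\pi\in\Pi$, rule (4.1) applies at every step starting from one of $\gamma_1,\dots,\gamma_{n-1}$, and no step starts from $\gamma_n$. Thus, for $2\le i\le n$, crossing number $k$ of $e_i$ contributes the factor $1+\sigma_{i,k}/(2(a+k))$ to $Z$. The only other steps affected are those from $\gamma_1$ to $\mathbf 0$. There are at most $m$ of them, and each contributes a factor of at least $1/2$. Hence

$$\log Z\ge-m\log2+\sum_{i=2}^nS_i,\qquad S_i:=\sum_{k\ge0}\log\left(1+\frac{\sigma_{i,k}}{2(a+k)}\right).\tag{4.3}$$

For $k\ge1$, write $\log\bigl(1\pm\frac1{2(a+k)}\bigr)=h(k)\pm f(k)$, where

$$h(k)=\frac12\log\left(1-\frac1{4(a+k)^2}\right),\qquad f(k)=\frac12\int_{-1/2}^{1/2}\frac{ds}{a+k+s}.$$

The function $f$ is convex and decreases to zero, and $h$ is negative and summable. The $k$th term of $S_i$ is at least $h(k)+\sigma_{i,k}f(k)$, also when $\sigma_{i,k}=0$. Using $\sigma_{i,0}=1$ and Lemma 3.2, we obtain

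$$\begin{aligned}E_\mu[S_i]&\ge\log\left(1+\frac1{2a}\right)+\sum_{k\ge1}\bigl(h(k)+(-1)^kf(k)\bigr)\\&=\sum_{k\ge0}\log\left(1+\frac{(-1)^k}{2(a+k)}\right)=-\log\rho(a).\end{aligned}\tag{4.4}$$

For the last equality, group the terms $k=2q$ and $k=2q+1$. With $b=2a+4q+1$, their sum is the logarithm of

$$\left(1+\frac1{b-1}\right)\left(1-\frac1{b+1}\right)=\left(1-\frac1{b^2}\right)^{-1}.$$

Inserting (4.3) and (4.4) into (4.2) yields $p\le2^m\rho(a)^{n-1}$. The claim follows as $T\to\infty$. □

**5. Proving the main theorems.**

PROOF OF THEOREM 1.3. On $B_{n,m}$, let $y$ be the first vertex at distance $n$ from $\mathbf 0$ that the walk visits. Go from $y$ to the vertex from which $y$ was first entered, and repeat. The times of first visit strictly decrease, so this procedure ends at $\mathbf 0$. Read forwards, it gives a self-avoiding path from $\mathbf 0$ to $y$, of length at least $n$.

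Let $\gamma$ consist of the first $n$ steps of this path. The trajectory up to its first visit to $\gamma_n$ then belongs to $\Pi_{\gamma,m}$. Summing (2.2) over the $c_n$ possible paths $\gamma$ proves (1.5).

Now assume that $\liminf_n c_n\rho(a)^n=0$. At the $k$th visit to a vertex $v$, any given neighbor is visited next with conditional probability at least $a/(a\deg v+2k)$. These numbers are not summable in $k$. By Lévy's lemma and connectedness, almost surely either every vertex or no vertex is visited infinitely often.

In the second case, the walk leaves every ball and returns to $\mathbf 0$ only finitely often. Thus $\bigcap_nB_{n,m}$ occurs for some $m$. By (1.5), each of these countably many events has probability zero. □

A self-avoiding path from $\mathbf 0$ in $G_r$ is in $L_r$ exactly at the times divisible by $r$. It has four choices at $\mathbf 0$, at most three at each later vertex of $L_r$, and at most one at any other vertex. Therefore

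$$c_{rl}\le4\cdot3^{l-1}\qquad(l\in\mathbb N).\tag{5.1}$$

PROOF OF THEOREM 1.1. If $r\ge9a+5$, then $r>(8a+4)\log3$, so $3\rho(a)^r<1$ by (1.3). By (5.1), $c_{rl}\rho(a)^{rl}\to0$ as $l\to\infty$, and Theorem 1.3 applies. □

PROOF OF THEOREM 1.2. The assumption on $a$ says that $r-1>32(8a+4)$. By (1.3), $\rho(a)^{r-1}\le e^{-32}$. Every vertex of $\mathcal V_l$ has graph distance at least $rl$ from $\mathbf 0$. Hence (1.5) and (5.1) give

$$P[\tau_{\mathcal V_l}<\tau_{\mathbf 0}]\le P[B_{rl,0}]\le4\cdot3^{l-1}\rho(a)^{rl-1}\le\bigl(4\rho(a)^{r-1}\bigr)^l\le e^{-30l}.$$

Since $e^{-30l}\le l^{-30}$, part (b) follows. So does part (a), because $\ell\in\mathcal V_l$ for $l=|\ell|_\infty/r\in\mathbb N$. □

**6. Conclusion.** We close with some remarks on the scope of the method.

- The first factor in (1.2) shows that $\rho(a)<4a$. If all degrees are at most $K$, then $c_n\le K(K-1)^{n-1}$, and Theorem 1.3 gives recurrence for $a\le1/(4(K-1))$. This recovers recurrence for small initial weights [1, 14], with an explicit constant.
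- Euler's product formula gives
$$\rho(a)=\frac{\Gamma(a/2+1/4)^2}{\Gamma(a/2)\,\Gamma(a/2+1/2)}.$$
On the binary tree, the criterion of Theorem 1.3 reads $2\rho(a)<1$. Its boundary is at $1/a\approx4.29$, which is the critical value found by Pemantle [9].
- No symmetry of the graph or of the weights is needed. Sections 3 and 4 treat each edge separately. For arbitrary initial weights $a_e>0$, they give (2.2) with $\prod_{i=2}^n\rho(a_{e_i})$ in place of $\rho(a)^{n-1}$.
- The sum over self-avoiding paths limits the method. It does not reach all initial weights on $\mathbb Z^2$, or on a fixed $G_r$, as [15] and [10] do. We also make no claim about the random environment.
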